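\documentclass[a4paper,reqno,10pt]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label={\upshape(\arabic*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremi}{Theorem}
\renewcommand{\thetheoremi}{\Alph{theoremi}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\YY}{\mathcal{Y}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}
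\DeclareMathOperator{\Cok}{Coker}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\ind}{\mathsf{ind}}
\DeclareMathOperator{\modu}{\mathsf{mod}}
\numberwithin{equation}{section}

\begin{document}
\title[Maximal self-orthogonal modules]{An elementary proof of Enomoto's theorem on maximal self-orthogonal modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a self-orthogonal module over an artin algebra whose Ext-perpendicular category has finitely many indecomposables. Enomoto proved that four properties of $T$ are equivalent: being projectively Wakamatsu tilting, being Wakamatsu tilting, being maximal self-orthogonal, and having as many indecomposable summands as the algebra. We give a short proof from first principles. It avoids the existence theorem for almost split sequences in subcategories, the theory of minimal covers, and the structure theory of Wakamatsu tilting modules. It also shows that the first two properties agree under a weaker finiteness condition on cosyzygies.
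\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A module $T$ over an artin algebra $\Lambda$ is called \emph{self-orthogonal} when $\Ext^{>0}_\Lambda(T,T)=0$. It is then an $\Ext$-projective object of the category $T^\perp$ of modules $X$ with $\Ext^{>0}_\Lambda(T,X)=0$. Tilting modules are the basic examples, and there are several ways to single out the self-orthogonal modules which resemble them. The first of the following notions is due to Enomoto \cite{En}, and the second to Wakamatsu \cite{Wa}.

\begin{definition}\label{def:main}
Let $T$ be a self-orthogonal $\Lambda$-module.
\begin{enumerate}
\item $T$ is \emph{projectively Wakamatsu tilting} if it is an $\Ext$-progenerator of $T^\perp$, that is, each $X\in T^\perp$ admits an exact sequence $0\to X'\to T'\to X\to 0$ with $T'\in\add T$ and $X'\in T^\perp$.
\item $T$ is \emph{Wakamatsu tilting} if there are exact sequences $0\to K^n\to T^n\to K^{n+1}\to 0$ for $n\geq 0$ with $K^0=\Lambda$, $T^n\in\add T$ and $\Ext_\Lambda^{>0}(K^n,T)=0$.
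\item $T$ is \emph{maximal self-orthogonal} if $\add T$ contains every $M$ for which $T\oplus M$ is self-orthogonal.
\end{enumerate}
\end{definition}

Our purpose is to give an elementary proof of the main theorem of \cite{En}.

\begin{theoremi}[= Theorem \ref{thm:main}; {\cite[Theorem 3.22]{En}}]\label{thm:A}
Let $\Lambda$ be an artin algebra, and let $T$ be a $\Lambda$-module such that $T^\perp$ contains finitely many indecomposables up to isomorphism. The following are equivalent.
\begin{enumerate}
\item $T$ is projectively Wakamatsu tilting.
\item $T$ is Wakamatsu tilting.
\item $T$ is maximal self-orthogonal.
\item $T$ is self-orthogonal and $|T|=|\Lambda|$.
\end{enumerate}
\end{theoremi}

The only earlier proof known to us is the one in \cite{En}. It rests on four outside results:
\begin{itemize}
\item the theorem of Auslander and Smal{\o} that functorially finite extension-closed subcategories have almost split sequences \cite{AS2};
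\item their theory of minimal covers \cite{AS1}, from which a Bongartz completion is constructed;
\item the closure properties of an auxiliary subcategory $\YY_T\subseteq T^\perp$ \cite[Proposition 5.1]{AR};
\item the self-duality of the notion of a Wakamatsu tilting module (see \cite[Proposition 2.8]{En}).
\end{itemize}
We use none of them. Our tools are the Krull--Schmidt theorem, Fitting's lemma, the nilpotency of the radical of an artin algebra, the standard duality, and long exact sequences.

Two observations account for the simplification. First, to compare the numbers of $\Ext$-projective and $\Ext$-injective objects, one does not need an Auslander--Reiten translation. Any injection from the non-projective indecomposables to the non-injective ones will do, and such an injection can be written down directly (Lemma \ref{lem:count}). Second, the implication (2) $\Rightarrow$ (1), which in \cite{En} passes through (4) and (3), needs no counting. It follows by dimension shifting once the descending chain of cosyzygy categories of $T^\perp$ has stopped (Lemma \ref{lem:stable}). Thus $\YY_T$ never appears. The second observation also gives the following.

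\begin{theoremi}[= Corollary \ref{cor:cosyzygy}]\label{thm:B}
Let $T$ be self-orthogonal. Assume that, for some $d\geq0$, only finitely many indecomposables occur as summands of $d$-th cosyzygies of modules in $T^\perp$. Then $T$ is Wakamatsu tilting if and only if it is projectively Wakamatsu tilting.
\end{theoremi}

Several ideas below come from earlier work. The statement of Lemma \ref{lem:count} and its application to $T^\perp$ are Enomoto's \cite[Lemma 3.20, Proposition 5.7]{En}. Extensions annihilated by the radical are a familiar starting point for constructing almost split sequences in locally finite categories (see \cite{ZZ,ZhouZhu}); we keep only that starting point and the usual uniqueness argument. Lemma \ref{lem:cores} is a case of Wakamatsu's lemma \cite[Lemma 1.3]{AR}, with its standard proof. Lemma \ref{lem:stable} is in the spirit of the use of uniform bounds for the vanishing of $\Ext$ by Christensen and Holm \cite{CH} and by Wei \cite{We}. For $T=D\Lambda$, Theorem \ref{thm:B} is dual to a criterion for weak Gorensteinness of the kind found by Marczinzik \cite{Ma} and by Ringel and Zhang \cite[Theorem 1.3]{RZ}.

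\subsection*{Conventions and notation}
We fix an artin algebra $\Lambda$ with standard duality $D$, and work in the category $\modu\Lambda$ of finitely generated right modules. Subcategories are full and closed under isomorphisms, finite direct sums and direct summands. The smallest subcategory containing a module or a class of modules $M$ is $\add M$. For a subcategory $\EE$, we fix a set $\ind\EE$ of representatives of its indecomposables, and we put $|M|:=\#\ind(\add M)$.

The subcategories of \emph{$\Ext$-projective} and \emph{$\Ext$-injective} objects of $\EE$ are
\[
\PP(\EE):=\{P\in\EE\mid\Ext^1_\Lambda(P,\EE)=0\},\qquad
\II(\EE):=\{I\in\EE\mid\Ext^1_\Lambda(\EE,I)=0\}.
\]
For $\delta\in\Ext^1_\Lambda(Z,X)$, we write $f\delta$ for its pushout along $f\colon X\to X'$ and $\delta g$ for its pullback along $g\colon Z'\to Z$.

\section{Preliminaries}
A \emph{left $\add M$-approximation} of $K$ is a map $K\to M'$ with $M'\in\add M$ through which all maps from $K$ to objects of $\add M$ factor. One is obtained from a finite set of generators of $\Hom_\Lambda(K,M)$ over the base ring. Right approximations are defined and obtained dually.

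The \emph{cosyzygy} $\Sigma X$ of a module $X$ is the cokernel of its injective envelope. It satisfies
\begin{equation}\label{eq:shift}
\Ext^i_\Lambda(-,\Sigma X)\cong\Ext^{i+1}_\Lambda(-,X)\qquad(i>0).
\end{equation}
The category $T^\perp$ contains the injective modules and is closed under extensions. By \eqref{eq:shift}, it is also closed under $\Sigma$. This has two consequences.

\begin{lemma}\label{lem:basic}
The following hold for every module $T$.
\begin{enumerate}
\item If $\Ext^1_\Lambda(K,T^\perp)=0$, then $\Ext^{>0}_\Lambda(K,T^\perp)=0$. In particular, all objects of $\PP(T^\perp)$ are self-orthogonal.
\item $\II(T^\perp)=\add D\Lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $X\in T^\perp$ and $i\geq0$, we have $\Ext^{i+1}_\Lambda(K,X)\cong\Ext^1_\Lambda(K,\Sigma^iX)=0$.

(2) If $X\in\II(T^\perp)$, then $\Ext^1_\Lambda(\Sigma X,X)=0$, so $X$ is a summand of its injective envelope. The other inclusion is clear.
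\end{proof}

\section{Self-orthogonal modules with a finite perpendicular category}
\subsection{Counting Ext-projective objects}
We begin with the numerical part of the theorem.

\begin{lemma}\label{lem:count}
Let $\EE$ be an extension-closed subcategory of $\modu\Lambda$ with $\ind\EE$ finite. Then $\#\ind\PP(\EE)=\#\ind\II(\EE)$.
\end{lemma}
\begin{proof}
Call a map between members of $\ind\EE$ \emph{radical} if it is not an isomorphism. Such maps lie in the Jacobson radical of the artin algebra $\End_\Lambda(\bigoplus_{X\in\ind\EE}X)$. Hence, for some $m$, every composite of $m$ radical maps is zero.

Suppose that $Z\in\ind\EE$ is not $\Ext$-projective, and choose $0\neq\delta\in\Ext^1_\Lambda(Z,X)$ with $X\in\ind\EE$. As long as $f\delta\neq0$ for some radical map $f$, replace $\delta$ by $f\delta$. After fewer than $m$ steps we reach an object $t(Z)\in\ind\EE$ and a nonzero element $\delta_Z\in\Ext^1_\Lambda(Z,t(Z))$ which is killed by every radical map starting at $t(Z)$. In particular, $t(Z)$ is not $\Ext$-injective.

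We claim that $t$ is injective. Assume that $t(Z)=t(Z')=X$ with $Z\neq Z'$, and represent $\delta_{Z'}$ by
\[
0\longrightarrow X\xrightarrow{\ u\ }E\longrightarrow Z'\longrightarrow0.
\]
Then $E$ is a direct sum of members of $\ind\EE$, and each component of $u$ is radical because the sequence does not split. So $u\delta_Z=0$, and the exact sequence
\[
\Hom_\Lambda(Z,Z')\longrightarrow\Ext^1_\Lambda(Z,X)\longrightarrow\Ext^1_\Lambda(Z,E)
\]
gives $\delta_Z=\delta_{Z'}g$ for some $g\colon Z\to Z'$. By symmetry, $\delta_{Z'}=\delta_Zh$ for some $h\colon Z'\to Z$. Since $Z\neq Z'$, both $g$ and $h$ are radical. Therefore $\delta_Z=\delta_Z(hg)^m=0$, a contradiction.

Thus $\#\ind\EE-\#\ind\PP(\EE)\leq\#\ind\EE-\#\ind\II(\EE)$. The same inequality for $D\EE\subseteq\modu\Lambda^{\mathrm{op}}$ is the reverse one for $\EE$.
\end{proof}

If $T$ is self-orthogonal and $\ind(T^\perp)$ is finite, then $T\in\PP(T^\perp)$, and Lemmas \ref{lem:count} and \ref{lem:basic} (2) yield
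\begin{equation}\label{eq:rank}
|T|\leq\#\ind\PP(T^\perp)=|D\Lambda|=|\Lambda|.
\end{equation}

\subsection{Coresolutions of the regular module}
The first of the next two lemmas constructs a coresolution of $\Lambda$. The second shows that a coresolution by $\add T$ makes $T$ an $\Ext$-progenerator.

\begin{lemma}\label{lem:cores}
If $\ind(T^\perp)$ is finite, then there are exact sequences $0\to K^n\to P^n\to K^{n+1}\to0$ for $n\geq0$ with $K^0=\Lambda$, $P^n\in\PP(T^\perp)$ and $\Ext^{>0}_\Lambda(K^n,T^\perp)=0$.
\end{lemma}
\begin{proof}
Let $K$ satisfy $\Ext^1_\Lambda(K,T^\perp)=0$. As $T^\perp=\add M$ for some $M$, there is a left $T^\perp$-approximation $f\colon K\to C$. Choose one with $C$ of least length. It is injective, since $T^\perp$ contains the injective envelope of $K$.

Consider an exact sequence $0\to X\to E\xrightarrow{p}C\to0$ with $X\in T^\perp$. The map $f$ lifts to $E$ because $\Ext^1_\Lambda(K,X)=0$, and the lift factors through $f$ because $E\in T^\perp$. So $psf=f$ for some $s\colon C\to E$. By Fitting's lemma, $\im(ps)^r$ is a summand of $C$ for large $r$. It contains $\im f$, so it is also the target of a left $T^\perp$-approximation of $K$, and hence equals $C$. Thus $ps$ is bijective and the sequence splits.

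This proves $C\in\PP(T^\perp)$. Since $\Hom_\Lambda(f,X)$ is surjective for all $X\in T^\perp$, it follows that $\Ext^1_\Lambda(\Cok f,T^\perp)=0$. Now iterate, starting from $K=\Lambda$, and apply Lemma \ref{lem:basic} (1).
\end{proof}

Put $\CC_n:=\add\{\Sigma^nX\mid X\in T^\perp\}$. Since $\Sigma^{n+1}X=\Sigma^n(\Sigma X)$, we have a descending chain
\begin{equation}\label{eq:chain}
T^\perp=\CC_0\supseteq\CC_1\supseteq\CC_2\supseteq\cdots.
\end{equation}

\begin{lemma}\label{lem:stable}
Let $T$ be self-orthogonal, and let $0\to\Lambda\to T^0\to T^1\to\cdots$ be exact with all $T^n\in\add T$. If $\CC_d=\CC_{d+1}$ for some $d$, then $T$ is projectively Wakamatsu tilting.
\end{lemma}
\begin{proof}
Cut the given sequence into short exact sequences $0\to K^n\to T^n\to K^{n+1}\to0$ with $K^0=\Lambda$. For every $X\in T^\perp$ we have
\[
\Ext^1_\Lambda(K^n,X)\cong\Ext^2_\Lambda(K^{n+1},X)\cong\Ext^1_\Lambda(K^{n+1},\Sigma X).
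\]
Iterating from $n=0$ gives $\Ext^1_\Lambda(K^{d+1},\Sigma^{d+1}X)\cong\Ext^1_\Lambda(\Lambda,X)=0$. Hence $\Ext^1_\Lambda(K^{d+1},-)$ vanishes on $\CC_{d+1}=\CC_d$. Iterating from $n=1$ now gives
\[
\Ext^1_\Lambda(K^1,X)\cong\Ext^1_\Lambda(K^{d+1},\Sigma^dX)=0.
\]
So every map $\Lambda\to X$ extends to $T^0$, and therefore factors through a right $\add T$-approximation $g\colon T'\to X$. Thus $g$ is surjective. Finally, $\Hom_\Lambda(T,g)$ is surjective and $T',X\in T^\perp$, so the long exact sequence shows $\Ker g\in T^\perp$.
\end{proof}

\subsection{Equivalence of the four conditions}
We can now prove the main theorem.

\begin{theorem}\label{thm:main}
For $T\in\modu\Lambda$ with $\ind(T^\perp)$ finite, the following are equivalent.
\begin{enumerate}
\item $T$ is projectively Wakamatsu tilting.
\item $T$ is Wakamatsu tilting.
\item $T$ is maximal self-orthogonal.
\item $T$ is self-orthogonal and $|T|=|\Lambda|$.
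\end{enumerate}
\end{theorem}
\begin{proof}
Each condition includes that $T$ is self-orthogonal, so we assume this.

(1) $\Rightarrow$ (4): For $P\in\PP(T^\perp)$, an exact sequence $0\to X'\to T'\to P\to0$ with $T'\in\add T$ and $X'\in T^\perp$ splits. Hence $\PP(T^\perp)=\add T$, and equality holds in \eqref{eq:rank}.

(4) $\Rightarrow$ (3): Let $T\oplus M$ be self-orthogonal. As $(T\oplus M)^\perp\subseteq T^\perp$, we may apply \eqref{eq:rank} to $T\oplus M$. This gives $|T\oplus M|\leq|\Lambda|=|T|$, so $M\in\add T$.

(3) $\Rightarrow$ (2): Take the sequences of Lemma \ref{lem:cores}. Each $T\oplus P^n$ lies in $\PP(T^\perp)$, so it is self-orthogonal by Lemma \ref{lem:basic} (1). By maximality, $P^n\in\add T$. Moreover $\Ext^{>0}_\Lambda(K^n,T)=0$, since $T\in T^\perp$.

(2) $\Rightarrow$ (1): The chain \eqref{eq:chain} stops because $\ind(T^\perp)$ is finite, so Lemma \ref{lem:stable} applies.
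\end{proof}

\section{Variations on the main theorem}
The proof of Theorem \ref{thm:A} is complete, and does not depend on this section.

Definition \ref{def:main} (2) is \cite[Definition 2.7]{En}. The introduction of \cite{En} uses instead the dual condition, written there as $D\Lambda\in\YY_T$:
\begin{enumerate}
\item[(2$'$)] $T$ is self-orthogonal, and there are exact sequences $0\to L_{n+1}\to T_n\to L_n\to0$ for $n\geq0$ with $L_0=D\Lambda$, $T_n\in\add T$ and $L_n\in T^\perp$.
\end{enumerate}
The two conditions are known to be equivalent. We include the standard argument, so that Theorem \ref{thm:A} is proved here under either definition.

\begin{proposition}\label{prop:dual}
For every module $T$, the implications \textup{(1) $\Rightarrow$ (2$'$) $\Rightarrow$ (2)} hold. Hence \textup{(2$'$)} may be added to the conditions of Theorem \ref{thm:main}.
\end{proposition}
\begin{proof}
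(1) $\Rightarrow$ (2$'$): Apply the definition repeatedly, starting from $D\Lambda\in T^\perp$.

(2$'$) $\Rightarrow$ (2): Put $\LL:=\{T,L_0,L_1,\dots\}\subseteq T^\perp$. Suppose that $\Ext^{>0}_\Lambda(K,\LL)=0$, and take a left $\add T$-approximation $f\colon K\to T'$. Every map $K\to L_n$ lifts to $T_n$, so it factors through $f$. The case $n=0$ shows that $f$ is injective, and then the long exact sequence gives $\Ext^{>0}_\Lambda(\Cok f,\LL)=0$. Iterate, starting from $K=\Lambda$.
\end{proof}

Next, Lemma \ref{lem:stable} uses neither the finiteness of $\ind(T^\perp)$ itself nor the vanishing of $\Ext^{>0}_\Lambda(K^n,T)$. This leads to the following form of Theorem \ref{thm:B}.

\begin{corollary}\label{cor:cosyzygy}
Let $T$ be self-orthogonal, and suppose that $\ind\CC_d$ is finite for some $d\geq0$. The following are equivalent.
\begin{enumerate}
\item $T$ is projectively Wakamatsu tilting.
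\item $T$ is Wakamatsu tilting.
\item There is an exact sequence $0\to\Lambda\to T^0\to T^1\to\cdots$ with all $T^n\in\add T$.
\end{enumerate}
\end{corollary}
\begin{proof}
Proposition \ref{prop:dual} gives (1) $\Rightarrow$ (2), and (2) $\Rightarrow$ (3) is trivial. The chain \eqref{eq:chain} stops by hypothesis, so (3) $\Rightarrow$ (1) follows from Lemma \ref{lem:stable}.
\end{proof}

\begin{example}
If the radical of $\Lambda$ has square zero, then all cosyzygies are semisimple. So Corollary \ref{cor:cosyzygy} applies with $d=1$ to every self-orthogonal module, whatever the representation type of $\Lambda$.
\end{example}

\begin{remark}
Theorem \ref{thm:main} fails without a finiteness assumption. An example of Rickard and Schofield \cite{RS} satisfies (3) but not (2), and a recent example of Chang and Tang \cite{CT} satisfies (4) but not (2).
\end{remark}

\end{document}
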